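\documentclass[10pt, journal, final, twocolumn]{IEEEtran}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{cite}
\allowdisplaybreaks[1]

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\T}{\intercal}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{Resilient Distributed Parameter Estimation under Roaming Attacks: Exact Thresholds and Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers a network of agents that estimate a vector parameter from noisy, heterogeneous, linear measurement streams while an adversary corrupts some of the streams and moves among them. The \textbf{SAGE} estimator of Chen, Kar, and Moura is known to be strongly consistent, with any rate exponent below $1/4$, when the attacked set is fixed and satisfies an eigenvalue condition. We present \textbf{MSAGE}, a multiscale version of \textbf{SAGE} that exchanges the same messages. If the attacked set changes $K_t$ times by time $t$, then, under a weaker condition that involves only the fraction of time each stream is attacked, every agent has error $O(\sqrt{(K_t+\log\log t)/t})$ almost surely. The agents need a bound on the noise variance but do not know $K_t$. We prove that no estimator, centralized or not, has a better rate, even against a causal adversary that holds one stream at a time. We also find the exact condition under which estimation is possible. With $s$ streams attacked at a time, it is $2s$-sparse observability together with $K_t=o(t)$. Finally, for the original \textbf{SAGE}, we give the necessary and sufficient condition for consistency and the optimal rate.
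\end{abstract}

\section{Introduction}
Networks of sensing devices monitor traffic, air quality, and power grids. Each device sees a small part of the quantity of interest, so the devices must cooperate to estimate all of it. Their sensors can be spoofed, and a spoofing source need not stay in one place. Over a long deployment it may corrupt \emph{every} sensor at one time or another, although it never corrupts many at once.

Chen, Kar, and Moura~\cite{SAGE} treat a stationary adversary with \textbf{SAGE}, the Saturating Adaptive Gain Estimator. Let $\A$ be the set of streams that are ever attacked, and let $h_p$ be the unit measurement vector of stream $p$. Their main theorem states that, if
\begin{equation}\label{eq:old}
\lambda_{\min}\Big(\sum_{p\notin\A}h_ph_p^\T\Big)>\Delta_\A:=\max_{\|v\|_\infty\le1}\Big\|\sum_{p\in\A}v_ph_p\Big\|,
\end{equation}
then every local error is almost surely (a.s.) $o(t^{-\tau_0})$ for all $\tau_0<\min(\tau_\gamma,\frac12-\tau_\gamma)$, where $\tau_\gamma$ is a design exponent. This guarantee never reaches $t^{-1/4}$, and it is void once the adversary has visited enough streams. Roaming attacks are left as future work in~\cite{SAGE}. We ask which attacks, fixed or roaming, permit consistent estimation, and how fast the error can decay.

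\subsection{Literature Review}
We begin with fixed attacked sets. A centralized estimator can correct attacks on any $s$ noiseless streams exactly when the streams are $2s$-sparse observable, and $\ell_1$ decoding succeeds under a stronger nullspace condition~\cite{Fawzi,Shoukry}. Reference~\cite{Ren} finds optimal error exponents for centralized estimation with noise. Saturated consensus+innovations estimators appear in~\cite{SIU,SAGE} and are extended to field estimation in~\cite{SAFE} and to optimization in~\cite{YuKar}. Reference~\cite{Lee} builds a distributed observer from a median solver.

The closest rate result is due to Roy et al.~\cite{Roy}, who analyze the sign-based algorithm of~\cite{Ganesh}. Under the nullspace condition, with a central server, a fixed attacked set, and projection onto a known compact set, they bound the expected error of averaged iterates by $O(t^{-1/2})$. Our condition reduces to the nullspace condition for fixed sets, and our drift inequality for the network average is of the type used in~\cite{Ganesh,Roy}.

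Less is known when the attacked set varies. Reference~\cite{Chang} studies centralized decoding of such attacks by error correction. He et al.~\cite{He} give a distributed filter for dynamic states with bounded noise and a time-varying attacked set, under an eigenvalue condition similar to~\eqref{eq:old}. They bound the error by a constant. We know of no earlier result that gives the optimal rate, or the boundary of consistency, in terms of how often the adversary moves.

Our methods borrow from robust and adaptive statistics. Median-of-means estimators use block averages to confine outliers, and adapt to their number by Lepski's method~\cite{Lepski,Depersin}. Our comparison of scales is related to the intersection of confidence intervals~\cite{GN}. Applying such an estimator to each stream separately would not suffice, since an adversary with $s$ simultaneous attacks can hold $2s$ streams half of the time each. We therefore pass a graded score from each stream to the network, in the spirit of generalized minimum distance decoding~\cite{Forney}. In our lower bound the adversary steers the observer's posterior belief, much as the insider does in Kyle's model~\cite{Kyle}.

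\subsection{Summary of Contributions}
We improve the main theorem of~\cite{SAGE} in its attack model, its resilience condition, and its rate. Let $K_t$ count the changes of the attacked set up to time $t$.
\begin{enumerate}
\item \textbf{MSAGE} attains the a.s.\ rate $\sqrt{(K_t+\log\log t)/t}$ under a weighted nullspace condition implied by~\eqref{eq:old} (Theorem~\ref{thm:main}). Each agent knows only its own measurement vectors and a noise bound, and transmits only its estimate.
\item For unmodified \textbf{SAGE} and a fixed set, the nullspace condition is necessary and sufficient, and the rate $\sqrt{\log\log t/t}$ is attainable (Theorem~\ref{thm:sage}).
\item We characterize the classes of roaming attacks that any estimator can withstand. A second distributed estimator attains the same rate on every such class (Theorem~\ref{thm:threshold}).
\item The rate is optimal over the whole range from $K_t=0$ to $K_t$ proportional to $t$ (Theorem~\ref{thm:lower}).
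\end{enumerate}
The second estimator uses global model knowledge and a combinatorial search. We do not optimize the constants in the rates.

Section~\ref{sec:background} sets up the model. Section~\ref{sec:algorithm} describes \textbf{MSAGE} and states the results. Sections~\ref{sec:convergence} and~\ref{sec:resilience} prove them, using two lemmas from the Appendix. Section~\ref{sec:examples} gives examples, and Section~\ref{sec:conclusion} concludes.

\section{Background}\label{sec:background}
\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, $\mathbf 1$ for the all-ones vector, and $\mathbf 1_\A$ for the indicator of $\A$. The positive and negative parts of $z$ are $z_+$ and $z_-$, and $\sat(z)$ is the projection of $z$ onto $[-1,1]$. Time runs over $t=1,2,\dots$, and
\[
\ell_t=\log\log\max(t,16)\ge1 .
\]

\subsection{Measurement and Communication Model}
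There are $N$ agents and $P$ scalar streams. Agent $n$ owns the streams in $\mathcal P_n$, and these sets partition $\mathcal P=\{1,\dots,P\}$. We write $n(p)$ for the owner of $p$. Stream $p$ reports
\begin{equation}
y_p(t)=h_p^\T\theta^*+w_p(t)+a_p(t),
\end{equation}
where $\theta^*\in\mathbb R^M$ is unknown, $\|h_p\|=1$, $w_p(t)$ is noise, and $a_p(t)$ is the attack. Let $m_p=h_p^\T\theta^*$, and let $\mathcal H$ be the matrix with rows $h_p^\T$. A set of streams is \emph{observable} if its vectors $h_p$ span $\mathbb R^M$. The set $\mathcal P$ is \emph{$2s$-sparse observable} if it stays observable after any $2s$ or fewer streams are deleted.

\begin{assumption}\label{ass:noise}
For each $p$, the sequence $\{w_p(t)\}$ is i.i.d.\ with mean zero and variance at most $\sigma^2$, where $0<\sigma<\infty$.
\end{assumption}

At time $t$, agent $n$ communicates with its neighbors $\Omega_n(t)$ in a simple undirected graph with Laplacian $L(t)$.

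\begin{assumption}\label{ass:graph}
The Laplacians are i.i.d., independent of the noise, and $\lambda_2(\E L(t))>0$.
\end{assumption}
\noindent Both assumptions are made in~\cite{SAGE}, and they are in force throughout.

\subsection{Attack Model}
An attack consists of sets $\A_t\subseteq\mathcal P$ and arbitrary values $a_p(t)$, with $a_p(t)=0$ for $p\notin\A_t$. In our upper bounds, the attack may depend on $\theta^*$ and on all past and future noise and graphs. It is \emph{causal} if its action at time $t$ depends only on $\theta^*$, the history up to $t$, and private randomness. It is \emph{confined to $\A$} if $\A_t\subseteq\A$ for all $t$, which is the model of~\cite{SAGE}.

\begin{definition}[Switches and Occupancy]
The number of switches and the occupancy of stream $p$ are
\begin{align*}
K_t&=|\{2\le i\le t:\A_i\ne\A_{i-1}\}|,\\
f_p(t)&=t^{-1}|\{i\le t:p\in\A_i\}|.
\end{align*}
\end{definition}

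\begin{definition}[Margin]
The margin of $f\in[0,1]^P$ is
\begin{equation}
\kappa(f)=\min_{\|u\|=1}\sum_{p\in\mathcal P}(1-2f_p)\,|h_p^\T u|.
\end{equation}
\end{definition}
\noindent The inequality $\kappa(\mathbf 1_\A)>0$ is the nullspace condition for $\A$. For a unit vector $u$ we have $|h_p^\T u|\ge|h_p^\T u|^2$ and $\sum_{p\in\A}|h_p^\T u|\le\Delta_\A$. Hence~\eqref{eq:old} implies $\kappa(\mathbf 1_\A)>0$. Moreover, $\kappa$ is concave, so $\inf_t\kappa(f(t))>0$ whenever each $\A_t$ satisfies the nullspace condition. The converse is not required: the adversary may at times hold all of the streams.

\section{\textbf{MSAGE}: Multiscale Saturating Adaptive Gain Estimator}\label{sec:algorithm}
\subsection{Algorithm Description}
Every agent starts from $x_n(1)=0$ and repeats two steps.

\underline{Message Passing}: Agent $n$ sends $x_n(t)$ to its neighbors.

\underline{Estimate Update}: Agent $n$ computes
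\begin{equation}\label{eq:update}
\begin{split}
x_n(t+1)={}&x_n(t)-\beta_t\sum_{l\in\Omega_n(t)}\big(x_n(t)-x_l(t)\big)\\
&+\alpha_t\gamma_t\sum_{p\in\mathcal P_n}h_p\,\psi_{p,t}\big(h_p^\T x_n(t)\big),
\end{split}
\end{equation}
where $\alpha_t=at^{-\tau_1}$, $\beta_t=bt^{-\tau_2}$, $\gamma_t=\Gamma t^{-\tau_\gamma}$, with $a,b,\Gamma,\tau_\gamma>0$ and $0<\tau_2<\tau_1$. We call $\psi_{p,t}:\mathbb R\to[-1,1]$ the \emph{score} of stream $p$. Up to a shift of the time index, \textbf{SAGE} is~\eqref{eq:update} with the score
\begin{equation}\label{eq:sagescore}
\psi^{\circ}_{p,t}(v)=\sat\Big(\frac{\overline y_p(t)-v}{\gamma_t}\Big),\quad \overline y_p(t)=\frac1t\sum_{i\le t}y_p(i).
\end{equation}
One large corrupted sample spoils a running average for an arbitrarily long time, so this score cannot cope with roaming. \textbf{MSAGE} corrects it using averages over shorter blocks.

The agents fix a positive nondecreasing sequence $\sigma_t=O(\log t)$ with $\sigma_t\ge\sigma$ for large $t$. If a bound on $\sigma$ is known, $\sigma_t$ is constant. Otherwise $\sigma_t$ tends to infinity as slowly as desired.

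For $0\le j\le\log_2t$, the \emph{level-$j$ blocks} are the sets $\{(i-1)2^j+1,\dots,i2^j\}$ contained in $\{1,\dots,t\}$. Let $\nu_{p,j}$ be the measure on $\mathbb R$ that puts mass $2^j/t$ at the average of $y_p$ over each level-$j$ block. Its total mass is at most $1$. Suppressing the dependence on $t$, define
\begin{align}
r_j&=\sigma_t\big(2^{1-j/2}+8\sqrt{\ell_t/t}\big),\\
U_{p,j}(v)&=\sup_{\rho>0}\big\{\nu_{p,j}\big((v+\rho,\infty)\big)-r_j/\rho\big\},\\
D_{p,j}(v)&=\sup_{\rho>0}\big\{\nu_{p,j}\big((-\infty,v-\rho)\big)-r_j/\rho\big\}.
\end{align}
These are the fractions of blocks that lie above and below $v$, less what noise could explain. They are nonnegative and their sum is at most $1$, so
\begin{equation}
I_{p,j}(v)=\big[\,2U_{p,j}(v)-1,\ 1-2D_{p,j}(v)\,\big]
\end{equation}
is a nonempty subinterval of $[-1,1]$. The \textbf{MSAGE} score $\psi_{p,t}(v)$ is obtained by starting from $\psi^\circ_{p,t}(v)$ and projecting successively onto $I_{p,j}(v)$ for $j=\lfloor\log_2t\rfloor,\dots,1,0$.

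Long blocks have little noise but are easily contaminated, while short blocks have the opposite properties. The order of the projections lets short blocks overrule long ones, but only on evidence that noise cannot produce. Section~\ref{sec:memory} shows that $O(\log^4t)$ stored numbers per stream suffice.

\subsection{Main Results: Optimal Rates and Exact Thresholds}
Define
\begin{equation}
R_t=\sqrt{(K_t+\ell_t)/t}.
\end{equation}

\begin{theorem}[\textbf{MSAGE} Convergence]\label{thm:main}
Run \textbf{MSAGE} with $\tau_\gamma=\frac12$ and $0<\tau_2<\tau_1<\frac12$. With probability one, the following hold for all $\theta^*$, all attacks, and all $n$.
\begin{enumerate}
\item If $\kappa^*=\liminf_t\kappa(f(t))>0$, then
\begin{equation}\label{eq:main}
\limsup_{t\to\infty}\frac{\|x_n(t)-\theta^*\|}{\sigma_tR_t}\le256\Big(\frac P{\kappa^*}\Big)^{3/2}.
\end{equation}
\item If the attack is confined to $\A$ and $\kappa(\mathbf 1_\A)>0$, then
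\begin{equation}\label{eq:fixed}
\limsup_{t\to\infty}\frac{\|x_n(t)-\theta^*\|}{\sqrt{\ell_t/t}}\le\frac{4\sigma P}{\kappa(\mathbf 1_\A)}.
\end{equation}
\end{enumerate}
\end{theorem}
\noindent Part 2 covers every attack covered by~\cite{SAGE}. It does not involve $\sigma_t$, so it needs no knowledge of the noise. In that setting, the original algorithm can be characterized exactly.

\begin{theorem}[\textbf{SAGE} Characterization]\label{thm:sage}
Fix $\A\subseteq\mathcal P$. \textbf{SAGE} is strongly consistent for all $\theta^*$ and all attacks confined to $\A$ if and only if
\begin{equation}\label{eq:iff}
\kappa(\mathbf 1_\A)>0\quad\text{and}\quad\tau_1+\tau_\gamma\le1.
\end{equation}
Under~\eqref{eq:iff}, a.s., for all $n$,
\begin{equation}\label{eq:sagerate}
\limsup_{t\to\infty}\frac{\|x_n(t)-\theta^*\|}{\gamma_t+2\sigma\sqrt{\ell_t/t}}\le\frac{2P}{\kappa(\mathbf 1_\A)}.
\end{equation}
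If also $\A\ne\emptyset$ and $\tau_\gamma<\frac12$, some attack forces $\limsup_t\max_n\|x_n(t)-\theta^*\|/\gamma_t\ge1/P$ a.s.
\end{theorem}
\noindent Thus the restriction $\tau_\gamma<\min(\frac12,\tau_1-\tau_2)$ of~\cite{SAGE} can be dropped, and $\tau_\gamma=\frac12$ gives the rate $\sqrt{\ell_t/t}$. The condition $\tau_1+\tau_\gamma\le1$ is missing from the statement in the arXiv version of~\cite{SAGE}, although the weights in its simulations satisfy it.

We next allow arbitrary estimators. Let $\mathfrak F\subseteq[0,1]^P$ be nonempty and compact. An attack is \emph{$\mathfrak F$-limited} if there are $f^t\in\mathfrak F$ with $f_p(t)\le f^t_p+o(1)$ for all $p$.

\begin{theorem}[Exact Threshold]\label{thm:threshold}
Consider the condition
\begin{equation}\label{eq:obs}
\{p:f_p+f'_p<1\}\text{ is observable for all }f,f'\in\mathfrak F.
\end{equation}
If~\eqref{eq:obs} holds, there is a distributed estimator, using $\mathcal H$, $\mathfrak F$, and $\sigma_t$, under which, a.s., every agent has error $O(\sigma_tR_t)$ for all $\theta^*$ and all $\mathfrak F$-limited attacks. If~\eqref{eq:obs} fails, no estimator is strongly consistent for all $\theta^*$ and all $\mathfrak F$-limited attacks with $K_t=O(\sqrt t)$.
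\end{theorem}

\begin{theorem}[Optimal Rate]\label{thm:lower}
Let the noise vectors $w(t)$ be i.i.d.\ $\mathcal N(0,\sigma^2I_P)$. Let $k_t\in[0,t]$ be nondecreasing, with $k_t/t$ nonincreasing. For every, possibly randomized, estimator $\widehat\theta_t$ that sees all streams up to time $t$, there are a parameter $\theta^*$ and a causal attack such that $|\A_t|\le1$ for all $t$, a.s.\ $K_t\le k_t$ for all large $t$, and
\begin{equation}
\Prob\Big(\limsup_{t\to\infty}\frac{\|\widehat\theta_t-\theta^*\|}{\sigma\sqrt{(k_t+\ell_t)/t}}\ge c\Big)\ge\frac12 .
\end{equation}
The constant $c>0$ depends only on $P$.
\end{theorem}

Attacks with $|\A_t|\le s$ are limited by $\mathfrak F_s=\{f\in[0,1]^P:\sum_pf_p\le s\}$. For $f,f'\in\mathfrak F_s$, at most $2s$ streams have $f_p+f'_p\ge1$, and every set of at most $2s$ streams arises in this way. So~\eqref{eq:obs} for $\mathfrak F_s$ is $2s$-sparse observability. This condition is necessary even without switches~\cite{Fawzi}.

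Theorems~\ref{thm:threshold} and~\ref{thm:lower} therefore settle this case. Suppose $s\ge1$, a noise bound is known, and the adversary has a switching budget $k_t$ as in Theorem~\ref{thm:lower}. Then \emph{strong consistency can be guaranteed if and only if $\mathcal P$ is $2s$-sparse observable and $k_t=o(t)$, and the optimal rate is $\sqrt{(k_t+\ell_t)/t}$}.

The noise bound cannot simply be dropped.

\begin{proposition}\label{prop:noise}
No estimator is strongly consistent for all $\theta^*$, all noise laws of finite variance, and all attacks with $K_t=o(t)$ and $f(t)\to0$.
\end{proposition}

\section{Convergence Analysis: Proof of Theorems~\ref{thm:main} and~\ref{thm:sage}}\label{sec:convergence}
We first show that bounded scores force consensus. We then reduce the convergence of the network average to one inequality for the scores, and verify that inequality. Let
\begin{gather*}
\overline x_t=\frac1N\sum_nx_n(t),\qquad e_t=\overline x_t-\theta^*,\\
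d_t=\max_n\|x_n(t)-\overline x_t\|,\qquad\eta_t=\alpha_t\gamma_t/N.
\end{gather*}
With $v_p=h_p^\T x_{n(p)}(t)$, averaging~\eqref{eq:update} gives
\begin{equation}\label{eq:average}
e_{t+1}=e_t+\eta_t\sum_{p}h_p\psi_{p,t}(v_p).
\end{equation}

\subsection{Resilient Consensus}
\begin{lemma}\label{lem:consensus}
Let $\tau_1+\tau_\gamma\le1$. On an event of probability one that depends only on the graphs, $d_t=o(\gamma_t)$ for all scores with values in $[-1,1]$.
\end{lemma}
\noindent This is a version of~\cite[Lemma 1]{SAGE} that also allows noncausal attacks.

\begin{IEEEproof}
Let $P_\perp=I-\mathbf 1\mathbf 1^\T/N$ and $W_t=I-\beta_tL(t)$. Let $X_t$ have rows $(x_n(t)-\overline x_t)^\T$. Then $X_{t+1}=W_tX_t+P_\perp Z_t$ with $\|Z_t\|_F\le P\alpha_t\gamma_t$. Once $\beta_tN\le1$, we have $0\preceq W_t\preceq I$. Hence $\|X_t\|_F=O(t)$. Also, with $\lambda=\lambda_2(\E L(t))$ and any fixed $z\perp\mathbf 1$,
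\[
\E\|W_tz\|^2\le\E[z^\T W_tz]\le(1-\lambda\beta_t)\|z\|^2.
\]
Fix $\tau\in(\tau_2,\tau_1)$, and put $q_t=\lceil t^\tau\rceil$ and $\Phi_t=W_{t-1}\cdots W_{t-q_t}P_\perp$. By independence, $\E\|\Phi_t\|_F^2\le Ne^{-\lambda\beta_tq_t}$ for large $t$. Markov's inequality and the Borel--Cantelli lemma give $\|\Phi_t\|_F\le t^{-3}$ eventually, a.s. On this event, unrolling the last $q_t$ steps gives $\|X_t\|_F=O(t^{-2}+q_t\alpha_t\gamma_t)=o(\gamma_t)$.
\end{IEEEproof}

\subsection{Network Average Behavior}
\begin{lemma}\label{lem:average}
Let $\tau_1+\tau_\gamma\le1$, and fix a sample path on which $d_t=o(\gamma_t)$. Suppose there are $\kappa>0$, $g_p(t)\in[-2,1]$, and $\epsilon_t>0$ such that, for all large $t$ and all $p$, $v$, and $u$,
\begin{gather}
(m_p-v)\psi_{p,t}(v)\ge g_p(t)|m_p-v|-\epsilon_t,\label{eq:score}\\
\textstyle\sum_pg_p(t)|h_p^\T u|\ge\kappa\|u\|.\label{eq:coercive}
\end{gather}
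Suppose also that $t\epsilon_t$ is nondecreasing, $\gamma_t=O(\epsilon_t)$, and $\epsilon_t=o(t\eta_t)$. Then $\limsup_t\|x_n(t)-\theta^*\|/\epsilon_t\le P/\kappa$ for all $n$.
\end{lemma}

\begin{IEEEproof}
Since $|v_p-m_p-h_p^\T e_t|\le d_t$, inequality~\eqref{eq:score} gives
\[
h_p^\T e_t\,\psi_{p,t}(v_p)\le-g_p(t)|h_p^\T e_t|+\epsilon_t+3d_t.
\]
Both $d_t$ and $\eta_t$ are $o(\epsilon_t)$. Squaring~\eqref{eq:average} and using~\eqref{eq:coercive},
\[
\|e_{t+1}\|^2\le\|e_t\|^2-2\eta_t\big(\kappa\|e_t\|-P\epsilon_t-o(\epsilon_t)\big).
\]
Fix $C'>C>P/\kappa$, and put $c=\kappa-P/C>0$ and $z_t=\|e_t\|-C'\epsilon_t$. Monotonicity of $t\epsilon_t$ gives $\epsilon_{t+1}\ge\epsilon_t-\epsilon_t/t$. Let $t$ be large.

If $\|e_t\|\ge C\epsilon_t$, then $\|e_{t+1}\|^2\le\|e_t\|^2-c\eta_t\|e_t\|$. So $\|e_{t+1}\|\le\|e_t\|-c\eta_t/2$, and
\[
z_{t+1}\le z_t-c\eta_t/2+C'\epsilon_t/t\le z_t-c\eta_t/4.
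\]
If $\|e_t\|<C\epsilon_t$, then $\|e_{t+1}\|\le C\epsilon_t+P\eta_t\le C'\epsilon_{t+1}$.

In both cases $z_{t+1}\le\max(0,z_t-c\eta_t/4)$. Since $\sum_t\eta_t=\infty$, we have $z_t\le0$ eventually. Now use $d_t=o(\epsilon_t)$ and let $C'$ decrease to $P/\kappa$.
\end{IEEEproof}

\subsection{Behavior of the Scores}
Let $\overline w_p(B)$ be the average of $w_p$ over a block $B$, and let $\overline w_p(t)$ be its running average. Lemma~\ref{lem:noise} in the Appendix and Markov's inequality show that, a.s., for all large $t$, all $p$ and $j$, and all $\rho>0$,
\begin{equation}\label{eq:markov}
\frac{2^j}t\big|\{B\text{ of level }j:|\overline w_p(B)|\ge\rho\}\big|\le\frac{r_j}\rho.
\end{equation}
By the law of the iterated logarithm, a.s., for large $t$,
\begin{equation}\label{eq:lil}
|\overline w_p(t)|\le2\sigma\sqrt{\ell_t/t}.
\end{equation}
These events depend only on the noise. The rest of the argument is deterministic.

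A block is \emph{clean} for $p$ if $p\notin\A_i$ at each of its times $i$. Let $c_{p,j}$ be $2^j/t$ times the number of clean level-$j$ blocks. Both halves of a clean block are clean, so $c_{p,j}$ is nonincreasing in $j$.

\begin{lemma}\label{lem:level}
For $t\ge2$ and $\zeta\in(0,1]$, there is a level $j^*$ with
\begin{equation}\label{eq:level}
c_{p,j^*}\ge1-f_p(t)-\zeta/8\ \ \forall p,\qquad r_{j^*}\le16\sigma_tR_t/\sqrt\zeta.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Consider a time at which $p$ is not attacked and which lies in no clean level-$j$ block. It lies either after the last block or in a block that contains a switch. There are at most $(K_t+1)(2^j-1)$ such times. Let $j^*$ be the largest integer $j\ge0$ for which this number is at most $\zeta t/8$. Then $2^{j^*}\le t$, and the first bound holds. By maximality, $2^{-j^*/2}\le4\sqrt{(K_t+1)/(\zeta t)}$, which gives the second.
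\end{IEEEproof}

\begin{lemma}\label{lem:score}
Suppose~\eqref{eq:markov} holds at time $t$. For all $p$, $j$, and $v$, the \textbf{MSAGE} score satisfies
\begin{equation}\label{eq:roamscore}
(m_p-v)\psi_{p,t}(v)\ge(2c_{p,j}-1)|m_p-v|-8r_j.
\end{equation}
If $p$ is never attacked, both the \textbf{SAGE} and \textbf{MSAGE} scores satisfy
\begin{equation}\label{eq:cleanscore}
(m_p-v)\psi_{p,t}(v)\ge|m_p-v|-2\gamma_t-2|\overline w_p(t)|.
\end{equation}
\end{lemma}

\begin{IEEEproof}
By symmetry, assume $d=m_p-v>0$. At any level $i$, a clean block with average below $v-\rho$ has $|\overline w_p(B)|>\rho$. By~\eqref{eq:markov}, $D_{p,i}(v)$ is therefore at most the mass of the level-$i$ blocks that are not clean. In particular, for $i\le j$, the upper endpoint of $I_{p,i}(v)$ is at least $2c_{p,i}-1\ge2c_{p,j}-1$.

A clean block with $|\overline w_p(B)|<d/2$ has average above $v+d/2$. Taking $\rho=d/2$ and using~\eqref{eq:markov} gives $U_{p,j}(v)\ge c_{p,j}-4r_j/d$. So after the projection at level $j$, the score is at least $2c_{p,j}-1-8r_j/d$. Every later projection is onto an interval whose upper endpoint is at least this large, and so preserves the bound. This proves~\eqref{eq:roamscore}.

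If $p$ is never attacked, then $D_{p,i}(v)=0$ at all levels, so $\psi_{p,t}(v)\ge\psi^\circ_{p,t}(v)$. When $d\ge\gamma_t+|\overline w_p(t)|$, we have $\psi^\circ_{p,t}(v)=1$. Otherwise $d\psi^\circ_{p,t}(v)\ge-d\ge d-2\gamma_t-2|\overline w_p(t)|$. This proves~\eqref{eq:cleanscore}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{IEEEproof}
Work on the intersection of the event of Lemma~\ref{lem:consensus} with the events on which~\eqref{eq:markov} and~\eqref{eq:lil} hold.

For Part 1, take $\zeta=\kappa^*/P\le1$. By~\eqref{eq:level} and~\eqref{eq:roamscore}, inequality~\eqref{eq:score} holds with
\[
g_p(t)=1-2f_p(t)-\zeta/4,\qquad\epsilon_t=128\sigma_tR_t/\sqrt\zeta.
\]
For unit $u$, we have $\sum_pg_p(t)|h_p^\T u|\ge\kappa(f(t))-\kappa^*/4$, which exceeds $\kappa^*/2$ for large $t$. The sequence $t\epsilon_t$ is nondecreasing, and $\gamma_t=O(\epsilon_t)$. Also $\epsilon_t=O(\log t)$, whereas $t\eta_t$ is proportional to $t^{1/2-\tau_1}$. Lemma~\ref{lem:average} with $\kappa=\kappa^*/2$ gives~\eqref{eq:main}.

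For Part 2, take $g_p=-1$ on $\A$ and $g_p=1$ off $\A$, and let
\begin{equation}\label{eq:epsfixed}
\epsilon_t=2\gamma_t+4\sigma\sqrt{\ell_t/t}.
\end{equation}
Inequality~\eqref{eq:score} is trivial on $\A$. Off $\A$ it follows from~\eqref{eq:lil} and~\eqref{eq:cleanscore}. Lemma~\ref{lem:average} with $\kappa=\kappa(\mathbf 1_\A)$ gives~\eqref{eq:fixed}, since $\gamma_t=o(\sqrt{\ell_t/t})$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:sage}}
\begin{IEEEproof}
Under~\eqref{eq:iff}, use the same $g_p$ and the sequence~\eqref{eq:epsfixed}. Here $t\epsilon_t$ is nondecreasing, $\epsilon_t\to0$, and $t\eta_t$ is bounded away from zero. Lemma~\ref{lem:average} gives~\eqref{eq:sagerate}.

If $\tau_1+\tau_\gamma>1$, then $\|\overline x_t\|\le P\sum_i\eta_i<\infty$, so consistency fails for large $\theta^*$.

Given a unit vector $u$, the adversary can choose $y_p(t)$, for $p\in\A$, so that $\overline y_p(t)=v_p+\gamma_t\sgn(h_p^\T u)$. Then
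\begin{equation}\label{eq:push}
\frac{u^\T(\overline x_{t+1}-\overline x_t)}{\eta_t}=\sum_{p\in\A}|h_p^\T u|+\sum_{p\notin\A}h_p^\T u\,\psi^\circ_{p,t}(v_p).
\end{equation}
If $\kappa(\mathbf 1_\A)\le0$, let $u$ attain the minimum that defines it. Then~\eqref{eq:push} is nonnegative, so $u^\T\overline x_t\ge0$ for all $t$, and consistency fails for $\theta^*=-u$.

For the last claim, take $u=h_q$ with $q\in\A$. On a path where~\eqref{eq:lil} holds, $\overline w_p(t)=o(\gamma_t)$. If the limit superior were below $1/P$, we would eventually have $|\psi^\circ_{p,t}(v_p)|\le1/P$ for all $p\notin\A$. Then~\eqref{eq:push} would be at least $1/P$, and $u^\T\overline x_t\to\infty$. This is a contradiction.
\end{IEEEproof}

\subsection{Memory}\label{sec:memory}
Replace each $\nu_{p,j}$ by a measure of the same mass that agrees with it to within $\xi_t=o(1)$ on all half-lines. Then $U_{p,j}$ and $D_{p,j}$ change by at most $\xi_t$. Projection onto an interval is the median of the input and the two endpoints, so the final score changes by at most $2\xi_t$. This lowers $g_p(t)$ by $o(1)$ and leaves Theorem~\ref{thm:main} unchanged.

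The deterministic one-pass summary of~\cite{GK} returns all quantiles of $q$ numbers, with rank error at most $\xi q$, using $O(\xi^{-1}\log(2+\xi q))$ entries. For each level and each $k\ge1$, keep one summary with $\xi=1/k$ for the blocks that end in $(2^{k-1},2^k]$. This gives $\xi_t=O(1/\log t)$ with $O(\log^4t)$ stored numbers per stream.

\section{Resilience Analysis: Proof of Theorems~\ref{thm:threshold} and~\ref{thm:lower}}\label{sec:resilience}
\subsection{Proof of Theorem~\ref{thm:threshold}}
\begin{IEEEproof}
Assume~\eqref{eq:obs}. By compactness,
\[
\mu=\min_{f,f'\in\mathfrak F,\ \|u\|=1}\ \max_p\,(1-f_p-f'_p)|h_p^\T u|\in(0,1].
\]
At time $t$, let $\rho_j=8r_j/\mu$. Let $\Theta_j$ be the set of $\theta$ for which some $f\in\mathfrak F$ satisfies, for all $p$,
\[
\nu_{p,j}\big([h_p^\T\theta-\rho_j,\ h_p^\T\theta+\rho_j]\big)\ge1-f_p-\mu/3.
\]
Take distinct $\theta,\theta'\in\Theta_j$ with witnesses $f,f'$, and let $u$ be the direction of $\theta-\theta'$. Some $p$ has both $1-f_p-f'_p\ge\mu$ and $|h_p^\T u|\ge\mu$. For this $p$, the masses of the two intervals sum to more than $1$, so the intervals meet. Hence $\mu\|\theta-\theta'\|\le2\rho_j$, and $\Theta_j$ has diameter at most $16r_j/\mu^2$.

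Let $\widehat j$ be the largest level such that $\Theta_0\cap\dots\cap\Theta_{\widehat j}$ is nonempty. This set is a bounded finite union of closed polyhedra. Let $\widehat\theta_t$ be its lexicographically smallest point, or $0$ if $\Theta_0$ is empty.

Take $j^*$ from Lemma~\ref{lem:level} with $\zeta=\mu$. By~\eqref{eq:markov}, for large $t$ and all $j\le j^*$,
\[
\nu_{p,j}\big([m_p-\rho_j,m_p+\rho_j]\big)\ge c_{p,j}-\mu/8\ge1-f_p(t)-\mu/4.
\]
For an $\mathfrak F$-limited attack, it follows that eventually $\theta^*\in\Theta_j$ for all $j\le j^*$. Then $\widehat j\ge j^*$, so $\widehat\theta_t\in\Theta_{j^*}$, and
\begin{equation}\label{eq:central}
\|\widehat\theta_t-\theta^*\|\le256\mu^{-5/2}\sigma_tR_t.
\end{equation}
The slack between $\mu/4$ and $\mu/3$ also absorbs the error of the summaries in Section~\ref{sec:memory}.

To distribute this estimator, the agents freeze their summaries at each time $T=2^k$ and flood them during $(T,2T]$. Each agent outputs $\widehat\theta_T$ during $(2T,4T]$, or $0$ if a summary is missing. By Assumption~\ref{ass:graph}, there are a spanning tree and a $q>0$ such that each tree edge is present with probability at least $q$ at each step. Cut $(T,2T]$ into $N$ segments of length at least $\lfloor T/N\rfloor$. Flooding succeeds if every tree edge appears in every segment. This fails with probability at most $N^2(1-q)^{\lfloor T/N\rfloor}$, which is summable in $k$. Finally, $\sigma_TR_T\le2\sigma_tR_t$ for $T\le t\le4T$, so the delay at most doubles~\eqref{eq:central}.

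Conversely, if~\eqref{eq:obs} fails, there are $f,f'\in\mathfrak F$ and $u\ne0$ such that $f_p+f'_p\ge1$ whenever $h_p^\T u\ne0$. Let $S_p$ consist of the first $\lfloor(2i+1)f_p\rfloor$ times of each interval $(i^2,(i+1)^2]$, $i\ge0$. Consider the data
\[
y_p(t)=w_p(t)+\mathbf 1_{S_p}(t)\,h_p^\T u.
\]
They arise from $\theta^*=0$ when each $p$ is attacked on $S_p$, with limiting occupancy $f_p$. They also arise from $\theta^*=u$ when each $p$ with $h_p^\T u\ne0$ is attacked off $S_p$, with limiting occupancy $1-f_p\le f'_p$. Both attacks are $\mathfrak F$-limited and have $K_t=O(\sqrt t)$. No estimator converges to both $0$ and $u$.
\end{IEEEproof}

\subsection{Imitating a Shift of All Streams}
By scaling, let $\sigma=1$. From here on, $C$ denotes constants that depend only on $P$. The next lemma shows that an adversary holding one stream at a time can exactly imitate a small shift of \emph{all} streams. The number of switches it needs is at most of the order of the relative entropy of the shift.

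\begin{lemma}\label{lem:imitate}
There is $\epsilon_0>0$, depending only on $P$, with the following property. For any deterministic $\delta_t\in\mathbb R^P$ with $\|\delta_t\|\le\epsilon_0$, there is a causal attack with $|\A_t|=1$ under which the vectors $v(t)=y(t)-\mathcal H\theta^*$ are independent $\mathcal N(\delta_t,I_P)$ and, a.s.,
\[
K_t\le C\sum_{i\le t}\|\delta_i\|^2+O(1).
\]
\end{lemma}

\begin{IEEEproof}
The adversary keeps a private index $J_t\in\mathcal P$, with $J_1$ uniform. Let $\pi(t)$ be the conditional law of $J_t$ given $v(1),\dots,v(t-1)$, and let $\Phi(\pi)=\|\pi-\mathbf 1/P\|^2$. We maintain $\Phi(\pi(t))\le1/(4P^2)$, which implies $\pi_p(t)\ge1/(2P)$.

At time $t$, the adversary turns $w(t)$ into $v(t)$ by the rule of Lemma~\ref{lem:coupling} in the Appendix, with $\delta=\delta_t$, $\pi=\pi(t)$, and $p=J_t$. The set $\A_t$ consists of the changed coordinate if there is one, and is $\{J_t\}$ otherwise. By part 1 of that lemma, $v(t)$ has density $\varphi_{\delta_t}$ given the earlier $v(i)$. This proves the claim about the law of the data.

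After $v(t)$ is observed, the posterior of $J_t$ is
\[
\widetilde\pi_p=\pi_p(t)\,q_p(v(t))/\varphi_{\delta_t}(v(t)).
\]
If $\Phi(\widetilde\pi)\le1/(4P^2)$, the adversary keeps its index, and $\pi(t+1)=\widetilde\pi$. Otherwise it redraws the index uniformly, and $\pi(t+1)=\mathbf 1/P$.

Let $X_t=\Phi(\widetilde\pi)-\Phi(\pi(t))$. Each redraw lowers $\Phi$ by more than $1/(4P^2)$. By telescoping, the number of redraws up to time $t$ is at most $4P^2\sum_{i\le t}X_i$. Given the earlier $v(i)$, the increment $\widetilde\pi-\pi(t)$ has mean zero, and its mean squared norm is at most $C\|\delta_t\|^2$ by part 3 of Lemma~\ref{lem:coupling}. As $\Phi$ is quadratic and $2$-Lipschitz on the simplex, the conditional means of $X_t$ and $X_t^2$ are at most $C\|\delta_t\|^2$. By part 2, the same bounds hold, given the whole past, for the indicator $Y_t$ of $\A_t\ne\{J_t\}$. We have
\[
K_t\le4P^2\sum_{i\le t}X_i+2\sum_{i\le t}Y_i.
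\]
Put $s_t=1+\sum_{i\le t}\|\delta_i\|^2$. Each sum on the right is a term at most $Cs_t$ plus a martingale whose increments have variance at most $C\|\delta_i\|^2$. Since $\sum_i\|\delta_i\|^2/s_i^2<\infty$, martingale convergence and Kronecker's lemma show that each martingale is a.s.\ $o(s_t)$ if $s_t\to\infty$, and bounded otherwise.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:lower}}
\begin{IEEEproof}
Let $u=h_1$, so that $g=\|\mathcal Hu\|^2\in[1,P]$. Take $\theta^*=\vartheta u$ with $\vartheta$ random, and put $\widehat\vartheta_t=u^\T\widehat\theta_t$. By Fubini's theorem, it suffices to prove the probability bound under a prior on $\vartheta$. We include the estimator's randomness in all conditioning.

\emph{Case 1: $k_t\ge\ell_t$ infinitely often.} Choose times $0=t_0<t_1<t_2<\cdots$ with $k_{t_i}\ge\ell_{t_i}$ and $k_{t_{i+1}}\ge2k_{t_i}$ for $i\ge1$. For a small $c_0\in(0,1)$, let $\Delta_i$ be the largest integer power of $2$ not exceeding $c_0\sqrt{k_{t_i}/t_i}$. This sequence is nonincreasing. Let $\vartheta$ be uniform on $[0,1)$, and let $\vartheta_i=\Delta_i\lfloor\vartheta/\Delta_i\rfloor$. Apply Lemma~\ref{lem:imitate} with
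\[
\delta_t=(\vartheta_i-\vartheta)\mathcal Hu,\qquad t_{i-1}<t\le t_i.
\]
For such $t$, the monotonicity of $k_t$ and $k_t/t$ gives
\[
\sum_{j\le t}\|\delta_j\|^2\le Pc_0^2\Big(\sum_{1\le l<i}k_{t_l}+\frac{t\,k_{t_i}}{t_i}\Big)\le3Pc_0^2k_t.
\]
As $k_t\to\infty$, a sufficiently small $c_0$, depending only on $P$, ensures $\|\delta_t\|\le\epsilon_0$ and, eventually, $K_t\le k_t$.

On $(t_{i-1},t_i]$ the data are independent $\mathcal N(\vartheta_i\mathcal Hu,I_P)$. The grids are nested, so the law of the data up to $t_i$ depends on $\vartheta$ only through $\vartheta_i$. Given these data and $\vartheta_i$, the parameter $\vartheta$ is thus uniform on an interval of length $\Delta_i$. Hence $\Prob(|\widehat\vartheta_{t_i}-\vartheta|\ge\Delta_i/4)\ge\frac12$ for every $i$. By the reverse Fatou lemma, this event occurs infinitely often with probability at least $\frac12$. Finally, $\Delta_i/4\ge(c_0/12)\sqrt{(k_{t_i}+\ell_{t_i})/t_i}$.

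\emph{Case 2: $k_t<\ell_t$ for all large $t$.} Use no attack, and let $\vartheta\sim\mathcal N(0,1)$. Given the data up to time $2^i$, the parameter is Gaussian with some mean $\overline\vartheta_i$ and variance $(1+g2^i)^{-1}$. The increment $\overline\vartheta_{i+1}-\overline\vartheta_i$ is centered Gaussian, independent of those data, with variance
\[
(1+g2^i)^{-1}-(1+g2^{i+1})^{-1}\ge(6P2^i)^{-1}.
\]
Let $z_i=\sqrt{\log i/(6P2^i)}$ and $E_i=\{|\overline\vartheta_{i+1}-\widehat\vartheta_{2^i}|\ge z_i\}$. Given the data up to $2^i$, the probability of $E_i$ is at least $\Prob(\mathcal N(0,1)\ge\sqrt{\log i})$, which is not summable. By L\'evy's conditional Borel--Cantelli lemma, $E_i$ a.s.\ occurs infinitely often.

Fix $i_0$, and stop at the first $i\ge i_0$ at which $E_i$ occurs. Given the data up to $2^{i+1}$, the variable $\vartheta-\overline\vartheta_{i+1}$ is symmetric. So $|\vartheta-\widehat\vartheta_{2^i}|\ge z_i$ at this $i$ with probability at least $\frac12$. Letting $i_0\to\infty$, this inequality holds infinitely often with probability at least $\frac12$. For large $t=2^i$, we have $z_i\ge\sqrt{(k_t+\ell_t)/(12Pt)}$.
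\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:noise}}
\begin{IEEEproof}
Suppose such an estimator exists, and let $u=h_1$. Divide time into epochs. In epoch $i$, let $y_p(t)=w_p(t)+i\,\xi_p(t)h_p^\T u$, where the $w_p(t)$ are standard Gaussian, the $\xi_p(t)$ are Bernoulli$(1/i)$, and all are independent.

If epoch $i$ lasted forever, these data would come from $\theta^*=u$, i.i.d.\ centered noise of finite variance, and an attack that stops after the earlier epochs. We may therefore end epoch $i$ at a deterministic time $t_i$ with $\Prob(\|\widehat\theta_{t_i}-u\|<\frac12)>\frac12$.

The resulting infinite sequence also comes from $\theta^*=0$, Gaussian noise, and $\A_t=\{p:\xi_p(t)=1\}$. By the strong law of large numbers, $f(t)\to0$ and $K_t=o(t)$ a.s. Hence $\widehat\theta_t\to0$ a.s., a contradiction.
\end{IEEEproof}

\section{Examples}\label{sec:examples}
\subsection{Homogeneous Measurements}
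Let $M=1$, $h_p=1$, and $P=2s+1\ge3$. The adversary holds $s$ streams at a time and switches $K_t\asymp t^\lambda$ times, with $0<\lambda<1$. Once it has visited a majority of the streams, condition~\eqref{eq:old} fails. In contrast, $\kappa(f(t))\ge1$ at all times. With constant $\sigma_t$, \textbf{MSAGE} has error $O(t^{-(1-\lambda)/2})$ without knowing $\lambda$. By Theorem~\ref{thm:lower}, this order is optimal.

\subsection{Heterogeneous Measurements}
Let each $h_p$ be a canonical basis vector. If $\mathcal P$ is $2s$-sparse observable, each component is measured by at least $2s+1$ streams, so $\kappa(f)\ge1$ on $\mathfrak F_s$. For these models, \textbf{MSAGE} itself attains the threshold of Theorem~\ref{thm:threshold} for $\mathfrak F_s$.

Now let each component have three streams, and let $\A$ contain one from each triple. The two sides of~\eqref{eq:old} are $2$ and $\sqrt M$, so~\eqref{eq:old} fails for $M\ge4$. However, $\kappa(\mathbf 1_\A)=1$ for every $M$, and Theorems~\ref{thm:main} and~\ref{thm:sage} apply. Theorem~\ref{thm:main} continues to apply when the attack moves within each triple.

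\section{Conclusion}\label{sec:conclusion}
Under roaming measurement attacks, two quantities govern what the agents can achieve. The fraction of time each stream is attacked decides whether the parameter can be identified. The number of switches decides the rate, which is $\sqrt{(K_t+\log\log t)/t}$. \textbf{MSAGE} attains this rate under a weighted nullspace condition with the same messages as \textbf{SAGE}, and a combinatorial estimator attains it up to the exact threshold. The sharp dependence of the constants on the measurement vectors, and the extension to time-varying parameters, remain open.

\appendix
The first lemma controls the noise at all levels at once, using only a second moment. We combine de Acosta's truncation~\cite{deAcosta} with Yurinskii's martingale method~\cite{Yurinskii}. We use Freedman's inequality~\cite{Freedman}: if martingale differences are bounded in absolute value by $\Lambda$ and their conditional variances sum to at most $V$, then their sum exceeds $z>0$ with probability at most $\exp(-z^2/(2V+2\Lambda z/3))$.

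\begin{lemma}\label{lem:noise}
Let $w(i)$ be i.i.d.\ with mean zero and variance at most $\sigma^2$. Let $V_j(t)=\sum_B|\sum_{i\in B}w(i)|$, summed over the level-$j$ blocks in $\{1,\dots,t\}$. Then, a.s., for all large $t$ and all $j\le\log_2t$,
\[
V_j(t)/t\le\sigma\big(2^{1-j/2}+8\sqrt{\ell_t/t}\big).
\]
\end{lemma}

\begin{IEEEproof}
The sequence $\Lambda_i=\sigma\sqrt{i/\ell_i}$ is increasing. Let $w'(i)$ be $w(i)\mathbf 1\{|w(i)|\le\Lambda_i\}$ minus its mean, and let $w''=w-w'$. Since $\ell_i$ is slowly varying, $\sum_{i\le q}(i\ell_i)^{-1/2}\le C\Lambda_q/\sigma$. Therefore
\[
\sum_i\frac{\E|w''(i)|}{\sqrt{i\ell_i}}\le2\,\E\Big[|w(1)|\!\!\sum_{i:\Lambda_i<|w(1)|}\!\!\frac1{\sqrt{i\ell_i}}\Big]\le2C\sigma.
\]
By Kronecker's lemma, $\sum_{i\le t}|w''(i)|=o(\sqrt{t\ell_t})$ a.s.

Define $V'_j$ from $w'$, and let $T=2^k$. By the Cauchy--Schwarz inequality, $\E V'_j(T)\le\sigma T2^{-j/2}$. The function $V'_j(T)$ is $1$-Lipschitz in each of the independent variables $w'(i)$. Its Doob martingale thus has increments bounded by $2\Lambda_T$, with conditional variances at most $\sigma^2$. Freedman's inequality gives
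\[
\Prob\big(V'_j(T)>\sigma T2^{-j/2}+5\sigma\sqrt{T\ell_T}\big)\le e^{-75\ell_T/26}.
\]
The right side is $O(k^{-2.8})$, so it is summable over $k$ and $j\le k$. Hence, a.s., for large $T$, all $t\in(T/2,T]$, and all $j\le\log_2t$,
\begin{align*}
V_j(t)&\le V'_j(T)+\textstyle\sum_{i\le t}|w''(i)|\\
&\le2\sigma t2^{-j/2}+(5\sqrt2+o(1))\sigma\sqrt{t\ell_t}.
\end{align*}
Since $5\sqrt2<8$, the lemma follows.
\end{IEEEproof}

The second lemma is the single step of the attack in Lemma~\ref{lem:imitate}. Let $\varphi_\delta$ be the density of $\mathcal N(\delta,I_P)$, and let $\varphi=\varphi_0$.

\begin{lemma}\label{lem:coupling}
There is $\epsilon_0>0$, depending only on $P$, with the following property. Let $\epsilon=\|\delta\|\le\epsilon_0$, and let $\pi$ be a probability vector with all $\pi_p\ge1/(2P)$. For each $p$, there is a randomized rule that changes at most one coordinate of $w\sim\varphi$ and produces a vector with density $q_p$, such that
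\begin{enumerate}
\item $\sum_p\pi_pq_p=\varphi_\delta$;
\item a coordinate other than $p$ is changed with probability at most $C\epsilon^2$;
\item $\int(q_p-\varphi_\delta)^2/\varphi_\delta\le C\epsilon^2$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
We may assume $0<\epsilon\le\frac12$. We first separate the linear part of $\varphi_\delta-\varphi$, then split the remainder along the coordinate directions, and finally define the rule.

Let $Q=[-\epsilon^{-1/2},\epsilon^{-1/2}]^P$, and define
\[
G_p(v)=\delta_pv_p\varphi(v)\mathbf 1_Q(v),\qquad F=\varphi_\delta-\varphi-\textstyle\sum_pG_p.
\]
Then $\int G_p\,dv_p=0$ and $\int F=0$. Taylor's formula gives
\[
\big|e^{\delta^\T v-\epsilon^2/2}-1-\delta^\T v\big|\le C\epsilon^2(1+\|v\|_1)^2e^{\epsilon\|v\|_1}.
\]
Off $Q$, we also have $|\delta^\T v|\le\epsilon\|v\|_1\le\epsilon^2\|v\|_1^3$. It follows that
\begin{equation}\label{eq:remainder}
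|F|\le C\epsilon^2e^{\|v\|_1}\varphi\ \text{ on }\mathbb R^P,\qquad|F|\le C\epsilon\varphi\ \text{ on }Q.
\end{equation}

Let $\chi$ be the density on $\mathbb R$ proportional to $e^{-|z|-z^2/2}$, and let $\omega(v)=\prod_k\chi(v_k)$. Thus $\omega$ is a constant multiple of $e^{-\|v\|_1}\varphi$. For integrable $B$, define $(T_kB)(v)=\chi(v_k)\int B\,dv_k$. The operator $T_k$ is positive and fixes $\omega$. Also $\int(B-T_kB)\,dv_k=0$ and $T_P\cdots T_1B=\omega\int B$.

Partition $\mathbb R^P$ into sets $S_k$ on which $|v_k|=\|v\|_\infty$. On $S_k$, we have $\|v\|_1\le P|v_k|$, so~\eqref{eq:remainder} gives $|F|\le C\epsilon^2e^{2P|v_k|}\omega$. Hence $|T_k(F\mathbf 1_{S_k})|\le C\epsilon^2\omega$. Set
\begin{align*}
B&=\textstyle\sum_kT_k(F\mathbf 1_{S_k}),\\
F_k&=(I-T_k)\big(F\mathbf 1_{S_k}+T_{k-1}\cdots T_1B\big).
\end{align*}
Since $\int B=0$, telescoping gives $\sum_kF_k=F$. Moreover,
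\begin{equation}\label{eq:flows}
\textstyle\int F_k\,dv_k=0,\qquad|F_k-F\mathbf 1_{S_k}|\le C\epsilon^2\omega.
\end{equation}

Fix $p$. Let $\widetilde F_k=F_k$ for $k\ne p$, and let $\widetilde F_p=F_p+G_p/\pi_p$. We claim that $\sum_k(\widetilde F_k)_-\le\varphi$ for small $\epsilon_0$. On $Q$, this sum is at most $C\sqrt\epsilon\,\varphi$, by~\eqref{eq:remainder} and~\eqref{eq:flows}. Off $Q$, we have $G_p=0$ and
\[
F_-=\varphi-\min(\varphi,\varphi_\delta)\le\varphi-\tfrac12e^{-\|v\|_1}\varphi.
\]
There the sum is at most $F_-+C\epsilon^2\omega\le\varphi$. This proves the claim.

The rule is as follows. Given $w$, select coordinate $k$ with probability $(\widetilde F_k)_-(w)/\varphi(w)$, and select none with the remaining probability. If $k$ is selected, redraw it from the density proportional to $(\widetilde F_k)_+$ on the line through $w$ in direction $k$. Since $\widetilde F_k$ integrates to zero on each such line, the output has density
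\[
q_p=\varphi+\textstyle\sum_k\widetilde F_k=\varphi_\delta+G_p/\pi_p-\sum_kG_k.
\]
Part 1 is immediate. The probability in part 2 is at most $\sum_k\int|F_k|\le C\epsilon^2$, by~\eqref{eq:remainder} and~\eqref{eq:flows}. For part 3, note that $q_p-\varphi_\delta$ vanishes off $Q$ and is bounded in absolute value by $C\epsilon\|v\|_1\varphi$, while $\varphi_\delta\ge\varphi/2$ on $Q$ for small $\epsilon_0$.
\end{IEEEproof}

\end{document}
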